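\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\SDC}{\mathrm{SDC}}

\newtheorem{theo}{\sc Theorem}
\newtheorem{prop}{\sc Proposition}
\newtheorem{lemm}{\sc Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of KAM rigidity]{A short proof of KAM rigidity for partially hyperbolic affine $\Z^k$ actions on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Damjanovi\'c and Fayad that products of higher rank affine toral actions with translations are KAM rigid. The linearized equation is solved only for trigonometric polynomials, where two telescoping sums replace the tame splitting. The approximate conjugacies are trigonometric polynomials too, so no high norm has to be followed through the iteration. One scheme treats families and single actions, in all dimensions and with Jordan blocks, and it reproves the local rigidity theorem of Damjanovi\'c and Katok. We also prove the accompanying non-rigidity statement, after a necessary correction.
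\end{abstract}

\maketitle

\section{Introduction}

\subsection{Local rigidity and KAM rigidity}

A $C^\infty$ action of $\Z^k$ on a torus is \emph{locally rigid} when all nearby $C^\infty$ actions are $C^\infty$ conjugate to it. It is \emph{linearizable} when it is $C^\infty$ conjugate to an affine action. Translations are never locally rigid, since their frequencies can be moved. What survives, as in Arnol'd's work on the circle \cite{A}, is a statement about families: if the frequencies move in a nondegenerate way, then most members of any nearby family are linearizable. This is \emph{KAM rigidity}.

At the other extreme are the actions generated by commuting matrices $A_1,\dots,A_k\in GL(d_1,\Z)$ that have \emph{higher rank}, meaning that all nonzero elements of some subgroup $\Z^2$ act ergodically. A root of an ergodic automorphism is ergodic, so in a suitable basis of $\Z^k$ the condition reads:

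\medskip
\noindent (HR) \emph{For $g\in\Z^2\setminus\{0\}$, no eigenvalue of $A^g=A_1^{g_1}A_2^{g_2}$ is a root of unity.}
\medskip

\noindent We always use such a basis; when $k=2$ any basis will do. Damjanovi\'c and Katok \cite{DK} proved that these actions are locally rigid. Damjanovi\'c and Fayad \cite{DF} proved that their products with translations are KAM rigid. Our purpose is to simplify the proof of the latter theorem, without using the former.

\subsection{Higher rank actions with an elliptic factor}

Let $d=d_1+d_2$, write $z=(x,\theta)\in\T^{d_1}\times\T^{d_2}$, and put $L_i=A_i\times\id$, where the $A_i$ satisfy (HR). For a tuple $\omega=(a,\alpha)$ of vectors $\omega_i=(a_i,\alpha_i)\in\R^{d_1}\times\R^{d_2}$ let
\[
\rho^\omega_i(z)=L_iz+\omega_i,\qquad 1\le i\le k.
\]
We consider only those $\omega$ for which these maps commute on $\T^d$. This is a condition on $a$ alone.

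Let $f=(f_1,\dots,f_k)$ be an action with $f_i$ homotopic to $L_i$, and let $\pi_2$ be the projection to the $\theta$ variable. We call $\alpha$ a \emph{translation vector} of $f$ if for each $i$ there is an $f_i$-invariant probability measure $\mu_i$ with
\[
\alpha_i=\int\pi_2(f_i(z)-z)\,d\mu_i(z)\mod\Z^{d_2}.
\]
Write $\e(s)=\exp(2\pi\sqrt{-1}\,s)$, use the maximum norm on vectors, and set
\[
\Delta_N(\alpha)=\min_{\lambda}\ \min_{m\in\Z^{d_2},\ 0<|m|\le N}\ \max_i\,|\lambda_i-\e(m\cdot\alpha_i)|,
\]
where $\lambda=(\lambda_1,\dots,\lambda_k)$ runs over the joint eigenvalues of the $L_i$. The \emph{simultaneous Diophantine condition} $\alpha\in\SDC(\tau,\gamma)$ means that $\Delta_N(\alpha)\ge\gamma N^{-\tau}$ for all $N\ge1$. It is vacuous if $d_2=0$.

\begin{theo}\label{single}
Given $\tau,\gamma>0$, there are $r=r(L,\tau)$ and $\eps=\eps(L,\tau,\gamma)>0$ with the following property. If a $C^\infty$ action $f$ has a translation vector $\alpha\in\SDC(\tau,\gamma)$ and $\|f_i-\rho_i^{(a,\alpha)}\|_{C^r}\le\eps$ for all $i$, then $f$ is $C^\infty$ conjugate to $\rho^{(a,\alpha)}$.
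\end{theo}

We turn to families. Fix $p\ge1$. A \emph{family} over a relatively open set $U\subset[0,1]$ is a function $u(t,z)$ on $U\times\T^d$ all of whose $z$-derivatives have finite $C^p$ norm in $(t,z)$. We write
\[
\|u\|=\|u\|_{C^p(U\times\T^d)},\qquad \|u\|_r=\max_{|\iota|\le r}\|\partial_z^\iota u\|,
\]
and take the maximum over the entries of a tuple. For $p=1$ one may read ``Lipschitz'' in place of ``$C^1$'' throughout, with $\partial_t$ taken almost everywhere. Unless $U$ is mentioned, $U=[0,1]$.

\begin{definition}
A $C^p$ curve $\xi:[0,1]\to\R^p$ is \emph{$\nu$-Pyartli} if $|\det(\xi',\dots,\xi^{(p)})|\ge\nu$ everywhere. In the Lipschitz case we ask that $\xi'\ge\nu$ almost everywhere.
\end{definition}

\begin{theo}\label{main}
{\rm(1)} If $d_2=0$, every action $\rho^\omega$ is locally rigid.

{\rm(2)} Let $p=d_2\ge1$. There is $r_0=r_0(L)$ such that for all $\eta,\nu,M>0$ and $q\in\Z^k$ there is $\eps>0$ with the following property. Let $\omega(t)$ be a curve with $\|\omega\|\le M$ such that $\sum q_i\alpha_i(t)$ is $\nu$-Pyartli. Let $f_t$ be a family of actions with $\|f-\rho^\omega\|_{r_0}\le\eps$. Then $f_t$ is linearizable for all $t$ outside a set of measure less than $\eta$.

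{\rm(3)} Consider any family of affine $\Z^2$ actions on $\T^{d_1}\times\T^{d_2}$ with generators of the form
\[
F_{1,t}\times(\id+\varphi(t)),\qquad F_{2,t}\times(B+\psi(t)),\qquad B\ne\id.
\]
Suppose that $\varphi=0$ or that $(B-\id)^2\ne0$. Then the family has arbitrarily small perturbations with no linearizable member. In particular none of its members is locally rigid.
\end{theo}

Theorem \ref{single} and Theorem \ref{main}(2) are the rigidity theorems of \cite{DF}, whose Theorem 3 is the Lipschitz case. Part (1) is the theorem of \cite{DK}.

Part (3) differs from its counterpart in the 2013 version of \cite{DF}. There, non-rigidity is asserted for all linear parts not covered by (1) and (2), by a brief reduction to the product form above with $\varphi=0$. We prove that case and somewhat more. We do not prove the unrestricted assertion, which is false: Section \ref{example} gives a counterexample.

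Local rigidity of higher rank Anosov actions goes back to Katok and Spatzier \cite{KS2}, and the rigidity of commuting rotations to Moser \cite{M}; see \cite{Pe,WX} for tori of any dimension. The proofs in \cite{DK,DF}, and the later work of Chen and Damjanovi\'c \cite{CD} on rational translations, rest on a tame splitting of the linearized equation. The obstructions to solving it are moved to a lowest point of each dual orbit and estimated in every $C^r$ norm, and Jordan blocks require a further induction. The nonlinear scheme then needs tame estimates for composition and inversion. Schemes based on exponential mixing are proposed in the preprints \cite{SY,W}, and parabolic actions are treated in \cite{DFS}.

Two observations let us do without this machinery. First, for data of degree $N$ only $O(\log N)$ iterates of the action matter. The trivial exponential bound on these iterates therefore costs only a fixed power of $N$, whether or not there are Jordan blocks or parameters. Second, the resulting solution can be cut off at a degree barely larger than $N$. The approximate conjugacy then remains a trigonometric polynomial of controlled degree, and Bernstein's inequality bounds all its higher derivatives.

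The other ingredients are borrowed. Comparing forward and backward sums by means of a second generator is the higher rank trick of \cite{KS1,DK}. Small divisors are treated by Moser's device \cite{M}, as in \cite{DF}. Correcting a conjugacy $G$ by a term $DG\,h$ is classical, see \cite{SZ}, and so is extending the frequencies to all parameters, see \cite{Po}. Part (3) uses Herman's mean value argument \cite{H}. The two known lemmas that we need are proved in the Appendix.

\subsection{A single statement behind the rigidity results}

\begin{theo}\label{normal}
Given $p\ge1$ and $\tau>0$, there is $r_0=r_0(L,p,\tau)$ such that for all $M,\gamma,\kappa>0$ there is $\eps>0$ with the following property. Let $\omega=(a,\alpha)$ be a curve with $\|\omega\|\le M$, and let $f_t$ be a family of actions with $\|f-\rho^\omega\|_{r_0}\le\eps$. Then there is a curve $\alpha^\infty$ on $[0,1]$ with $\|\alpha^\infty-\alpha\|\le\kappa$ such that, for every $t$:

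if $\alpha^*\in\SDC(\tau,\gamma)$ is either $\alpha^\infty(t)$ or a translation vector of $f_t$, then $f_t$ is $C^\infty$ conjugate to $\rho^{(a(t),\alpha^*)}$.
\end{theo}

We prove Theorem \ref{normal} in Sections \ref{step} and \ref{scheme} and deduce the rigidity statements in Section \ref{deduce}. Section \ref{nonrigid}, on which they do not depend, deals with part (3).

\section{The inductive step}\label{step}

Fix $p,\tau,M$ and a family of actions $f$, lifted to $\R^d$, with $\|f-L\|_2\le M+1$. Compositions and the differential $D$ refer to $z$. The \emph{degree} of a family of trigonometric polynomials is the largest norm of a frequency that occurs in it. We write $\Pi_S$ for the projection to the frequencies in a set $S$, and $\Pi_N$ for the projection to those of norm at most $N$. The elementary inequalities (N1)--(N4) are listed in Section \ref{norms}.

Constants $C$ depend only on $L,p,\tau,M$. Constants $C_r$ may also depend on $r$ and on a bound for $\|f-L\|_r$. The number $N$ is large in terms of $L,p,\tau,M$. We write $O(X)$ for a family whose norm $\|\cdot\|$ is at most $CX$, and
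\[
X\lesssim Y\quad\text{if } X\le N^sY\text{ with $s$ depending only on }L,p,\tau .
\]
The \emph{error} of a pair $(G,\omega)$ is the tuple $E_i=f_i\circ G-G\circ\rho_i^\omega$.

\begin{prop}\label{mainprop}
The following holds for every $\sigma\ge\sigma_0(L,p,\tau)$. Let $G=\id+w$ and $\omega=(a,\alpha)$ be defined over $U$, with error $E$. Suppose that $\Delta_N(\alpha(t))\ge N^{-\tau-1}$ on $U$ and that
\begin{equation}\label{hyp}
\deg w\le N^{9/10},\quad\|w\|_2\le\tfrac1{2d},\quad\|\omega\|\le M+1,\quad\|E\|\le N^{-5\sigma}.
\end{equation}
Then there are $\tilde G=\id+\tilde w$ and $\tilde\omega=(a,\tilde\alpha)$ over $U$, with error $\tilde E$, such that $\deg\tilde w\le N^{9/8}$ and, for all $r>d$,
\begin{align}
\|\tilde w-w\|_2+\|\tilde\alpha-\alpha\|&\le N^\sigma\|E\|,\label{incr}\\
\|\tilde E\|&\le N^\sigma\big(\|E\|^{3/2}+C_rN^{-r/10}\big).\label{newerr}
\end{align}
\end{prop}

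In the rest of this section $\rho_i=\rho_i^\omega$ and $\eps=\|E\|$.

\subsection{Linearizing the conjugacy equation}

Define commuting operators on vector fields, and a normalized error, by
\[
P_iv=L_i^{-1}\,v\circ\rho_i,\qquad\delta_i=1-P_i,\qquad u_i=\big(D(G\circ\rho_i)\big)^{-1}E_i .
\]
The matrix $Dw$ has operator norm at most $1/2$, so $u$ is well defined and $\|u\|\le C\eps$. Also $\|E\|_2\le C$, whence $\|E\|_1\le C\eps^{1/2}$ by (N2). Since $(Df_i\circ G)\,DG=D(G\circ\rho_i)+DE_i$, Taylor's formula gives, for $\|v\|\le1$,
\begin{equation}\label{taylor}
f_i\circ(G+DG\,v)=G\circ\rho_i+D(G\circ\rho_i)(u_i+v)+O\big(\|v\|^2+\eps^{1/2}\|v\|\big).
\end{equation}

By the chain rule, a $z$-derivative of $u_i$ of order at most $r$ is a sum of products of two kinds of factors. Those of the first kind have norm at most $C_r$. The others are entries of $\partial_z^\iota DG$ or $(\partial_z^\iota DG)\circ\rho_i$, with $\sum|\iota|\le r$ in each product. Thus $\|u\|_r\le C_rN^{9r/10}$ by Bernstein's inequality (N3), and (N4) gives
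\begin{equation}\label{tail}
\|u-\Pi_Nu\|\le C_rN^{d-r/10}.
\end{equation}

\subsection{Linearizing the commutation relation}

The definition of $u_j$ says that $f_j\circ G=(G+DG\,P_j^{-1}u_j)\circ\rho_j$. Hence \eqref{taylor} gives
\[
f_i\circ f_j\circ G=G\circ\rho_i\circ\rho_j+D(G\circ\rho_i\circ\rho_j)(P_ju_i+u_j)+O(\eps^{3/2}).
\]
The difference $f_i\circ f_j\circ G-G\circ\rho_i\circ\rho_j$ is symmetric in $i,j$ modulo $\Z^d$. Being small, it is symmetric. Exchanging $i$ and $j$ and subtracting, we obtain
\begin{equation}\label{comm}
\|\delta_ju_i-\delta_iu_j\|\le C\eps^{3/2}.
\end{equation}

\subsection{An approximate solution of the linear system}

\begin{lemm}\label{linear}
Suppose that $\|\omega\|\le M+1$ and $\Delta_N(\alpha(t))\ge N^{-\tau-1}$ on $U$. Let $v_1,\dots,v_k$ be families of vector fields of degree at most $N$, and put $\phi_{ij}=\delta_jv_i-\delta_iv_j$. Then there are a family of vector fields $h$ of degree at most $N^{11/10}$ and vectors $\beta_i(t)\in\{0\}\times\R^{d_2}$ such that
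\[
\|h\|+\|\beta\|\lesssim\|v\|,\qquad\|v_i-\delta_ih-\beta_i\|\lesssim\|\phi\|.
\]
\end{lemm}

\subsection{Proof of Proposition \ref{mainprop}}

Apply Lemma \ref{linear} to $v=\Pi_Nu$. By \eqref{tail} and \eqref{comm},
\begin{equation}\label{solved}
\|h\|+\|\beta\|\lesssim\eps,\qquad\|u_i-\delta_ih-\beta_i\|\lesssim\eps^{3/2}+C_rN^{-r/10}.
\end{equation}
Put
\[
\tilde G=G-DG\,h,\qquad\tilde\omega_i=\omega_i+L_i\beta_i .
\]
Then $\deg\tilde w\le N^{9/10}+N^{11/10}\le N^{9/8}$, and $\|\tilde w-w\|_2\lesssim\eps$ by (N3). For $\sigma$ large this proves \eqref{incr}, and \eqref{hyp} shows that $\|h\|$, $\|\beta\|$ and $\|\tilde w-w\|_2$ are at most $1$.

We have $\rho_i^{\tilde\omega}(z)=\rho_i(z+\beta_i)$ and $\tilde G\circ\rho_i=G\circ\rho_i-D(G\circ\rho_i)P_ih$. So by Taylor's formula,
\[
\tilde G\circ\rho_i^{\tilde\omega}=G\circ\rho_i+D(G\circ\rho_i)(\beta_i-P_ih)+O\big(\|\beta\|^2+\|\beta\|\,\|\tilde w-w\|_1\big).
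\]
Subtract this from \eqref{taylor}, written for the vector field $-h$. We find that $\tilde E_i$ equals $D(G\circ\rho_i)(u_i-\delta_ih-\beta_i)$ up to terms of norm $\lesssim\eps^{3/2}$. Now \eqref{solved} gives \eqref{newerr}. \qed

\subsection{Proof of Lemma \ref{linear}}

Write frequencies as $(n,m)\in\Z^{d_1}\times\Z^{d_2}$. The operator $P_i$ moves $(n,m)$ to $(A_i^{T}n,m)$, so the parts of $v$ with $n=0$ and with $n\ne0$ can be treated separately. We allow $h$ to be complex and take its real part at the end.

\medskip
\noindent\emph{The frequencies with $n=0$.} Let $W_\lambda\subset\C^d$ be the joint generalized eigenspaces of the $L_i$. It suffices to work in each of the at most $CN^d$ invariant spaces $\e(m\cdot\theta)W_\lambda$ with $|m|\le N$. There $\delta_i$ is the matrix $1-\e(m\cdot\alpha_i)L_i^{-1}$, whose only eigenvalue is $s_i=1-\e(m\cdot\alpha_i)/\lambda_i$.

If $m=0$ and $\lambda=(1,\dots,1)$, the space is $\{0\}\times\C^{d_2}$, and we take $\beta_i=v_i$ and $h=0$. In all other cases $\sum|s_j|^2\ge N^{-2\tau-2}/C$. Since the $\delta_j$ commute, this sum is the only eigenvalue of $Q=\sum\bar s_j\delta_j$. The entries of $Q$ have norm at most $CN^p$, so $\|Q^{-1}\|\lesssim1$ by Cramer's rule. We take $\beta=0$ and
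\[
h=Q^{-1}\sum_j\bar s_jv_j,\qquad\text{so that}\qquad v_i-\delta_ih=Q^{-1}\sum_j\bar s_j\phi_{ij}.
\]

\medskip
\noindent\emph{The frequencies with $n\ne0$.} For $g\in\Z^2$ let $P^g=P_1^{g_1}P_2^{g_2}$. By Lemma \ref{escape} of the Appendix, $P^g$ can move a frequency of norm at most $N^2$ to another such frequency only if $|g|\le c_1\log N$, where $c_1=c_1(L)$. By (N1), $\|P^gy\|\le Ce^{c_2|g|}\|y\|$, where $c_2=c_2(L,p)$. Consequently, if $\deg y\le N^2$ and $\Gamma\subset\Z^2$ is any set,
\begin{equation}\label{sum}
\Big\|\Pi_{N^2}\sum_{g\in\Gamma}P^gy\Big\|\lesssim\|y\| .
\end{equation}
Infinite sums are understood as formal Fourier series. By Lemma \ref{escape} each frequency receives finitely many terms, so no question of convergence arises.

Consider the two formal solutions of $\delta_1h=v_1$,
\[
h^+=\sum_{l\ge0}P_1^lv_1,\qquad h^-=-\sum_{l<0}P_1^lv_1 .
\]
Telescoping gives $\sum_{l\ge0}P_j^l\delta_jy=y$ and $\sum_{l\in\Z}P_j^l\delta_jy=0$ for $j=1,2$. Therefore
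\begin{equation}\label{tele}
v_i-\delta_ih^+=\sum_{l\ge0}P_1^l\phi_{i1},\qquad
h^+-h^-=\sum_{g_1\in\Z,\ g_2\ge0}P^g\phi_{12}.
\end{equation}
We take $\beta=0$ and $h=\Pi_{N^{11/10}}h^+$. Then $\|h\|\lesssim\|v\|$ by \eqref{sum} and (N4).

It remains to see that the truncation is harmless. Suppose that a frequency $(n,m)$ of norm at most $N^2$ occurs both in a term of $h^+$ and in a term of $h^-$. Then $|m|\le N$ and
\[
n=(A_1^T)^{l}n'=(A_1^T)^{-l'}n'',\qquad|n'|,|n''|\le N,\quad0\le l,l'\le c_1\log N .
\]
Split $\R^{d_1}$ according to the eigenvalues of $A_1^T$ of modulus at most $1$ and of modulus greater than $1$. The first expression bounds the first component of $n$ by $CN(\log N)^d$. The second expression bounds the second component by $CN$. Hence $|(n,m)|\le N^{11/10}$.

Let $S$ be the set of frequencies with norm in $(N^{11/10},N^2]$ that occur, for some $t$, in a term of $h^+$. We have just shown that $\Pi_Sh^-=0$, so $\Pi_{N^2}h^+-h=\Pi_S(h^+-h^-)$. Moreover $v_i-\delta_ih$ has degree at most $N^{3/2}$, and $\Pi_{N^{3/2}}\delta_i=\Pi_{N^{3/2}}\delta_i\Pi_{N^2}$. It follows that
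\[
v_i-\delta_ih=\Pi_{N^{3/2}}\big(v_i-\delta_ih^++\delta_i\Pi_S(h^+-h^-)\big).
\]
By \eqref{tele}, \eqref{sum} and (N4), the right side has norm $\lesssim\|\phi\|$. \qed

\section{The KAM scheme}\label{scheme}

We now prove Theorem \ref{normal}. Fix an integer $\sigma\ge\max(\sigma_0,d,p(\tau+3))$, take $N_0$ large in terms of $L,p,\tau,M,\gamma,\kappa$, and put
\[
r_0=75\sigma,\qquad\eps=N_0^{-5\sigma},\qquad N_{l+1}=N_l^{5/4},\qquad b_l=N_l^{-\tau-3}.
\]

\noindent\emph{The iteration.} We construct sets $K_l\subset U_l$ with $U_l$ open, curves $\alpha^l$ on all of $[0,1]$, and maps $G_l$ over $U_l$, such that $G_l$ and $(a,\alpha^l)$ satisfy \eqref{hyp} over $U_l$ with $N=N_l$. Let $\eps_l$ be the norm of their error over $U_l$. Start with $K_0=U_0=[0,1]$, $G_0=\id$ and $\alpha^0=\alpha$.

Given the objects of step $l$, put
\[
K_{l+1}=\{t\in K_l:\ \Delta_{N_l}(\alpha^l(t))\ge2N_l^{-\tau-1}\}.
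\]
Let $U_{l+1}$ and $V$ be the open neighborhoods of $K_{l+1}$ in $[0,1]$ of radii $b_l$ and $2b_l$. Then $V\subset U_l$. The function $\Delta_{N_l}(\alpha^l(t))$ is $CN_l$-Lipschitz, so it is at least $N_l^{-\tau-1}$ on $V$. Proposition \ref{mainprop} therefore provides $\tilde G$ and $\tilde\alpha$ over $V$. Choose a smooth function $\chi(t)$ supported in $V$ and equal to $1$ on $U_{l+1}$, with $\|\chi\|\le Cb_l^{-p}\le CN_l^\sigma$. Set
\[
G_{l+1}=\tilde G|_{U_{l+1}},\qquad\alpha^{l+1}=\alpha^l+\chi\,(\tilde\alpha-\alpha^l).
\]
By \eqref{incr}, and by \eqref{newerr} with $r=r_0$,
\begin{gather*}
\|G_{l+1}-G_l\|_2+\|\alpha^{l+1}-\alpha^l\|\le CN_l^{-3\sigma},\\
\eps_{l+1}\le CN_l^{-13\sigma/2}\le N_{l+1}^{-5\sigma}.
\end{gather*}
Since $N_l^{9/8}=N_{l+1}^{9/10}$ and $\sum N_l^{-3\sigma}$ is small, \eqref{hyp} holds at step $l+1$. The curves $\alpha^l$ converge to a curve $\alpha^\infty$ with $\|\alpha^\infty-\alpha^l\|\le CN_l^{-3\sigma}$. In particular $\|\alpha^\infty-\alpha\|\le\kappa$.

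\medskip
\noindent\emph{Smooth convergence.} Suppose that $N_l^s\eps_l$ is bounded for some $s\ge5\sigma$. By \eqref{newerr} with $r\ge15s$, the error $\eps_{l+1}$ is at most a constant times
\[
N_l^{\sigma-3s/2}\le N_l^{-13s/10}=N_{l+1}^{-26s/25}.
\]
So $s$ can be replaced by $26s/25$, and $N_l^s\eps_l$ is bounded for every $s$. By (N3), $\|G_{l+1}-G_l\|_r\le C_rN_l^{2r+\sigma}\eps_l$, which is summable for every $r$. Thus for $t\in\bigcap K_l$ the maps $G_l(t,\cdot)$ converge in $C^\infty$. The differential of the limit is within $1/2$ of the identity. Hence the limit is a diffeomorphism, and it conjugates $\rho^{(a(t),\alpha^\infty(t))}$ to $f_t$.

\medskip
\noindent\emph{Diophantine parameters are never discarded.} Let $t$ and $\alpha^*$ be as in the theorem, and suppose that $t\in K_l$. We claim that, modulo integers,
\begin{equation}\label{close}
|\alpha^*-\alpha^l(t)|\le CN_l^{-3\sigma}.
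\end{equation}
This is known if $\alpha^*=\alpha^\infty(t)$. If $\alpha^*$ is a translation vector, let $\Theta=\pi_2\circ G_l^{-1}$ at the parameter $t$. As $G_l^{-1}$ is $2$-Lipschitz, $|\Theta\circ f_i-\Theta-\alpha_i^l(t)|\le2\eps_l$. As $\Theta-\pi_2$ is periodic, integration against $\mu_i$ gives \eqref{close}.

From \eqref{close} we get
\[
\Delta_{N_l}(\alpha^l(t))\ge\gamma N_l^{-\tau}-CN_l^{1-3\sigma}\ge2N_l^{-\tau-1},
\]
so $t\in K_{l+1}$. By induction $t\in\bigcap K_l$, and $\alpha^*=\alpha^\infty(t)$ modulo integers. \qed

\section{Proof of Theorem \ref{single} and of Theorem \ref{main}(1), (2)}\label{deduce}

Theorem \ref{single} is Theorem \ref{normal} for a constant family, with $p=1$ and, after reducing $\omega$ modulo integers, $M=1$. Its case $d_2=0$ is Theorem \ref{main}(1).

For Theorem \ref{main}(2), apply Theorem \ref{normal} with $p=d_2$ and $\tau=p(p+2)$. Choose $\kappa\le1$, in terms of $\nu,M,q$, so small that $\xi=\sum q_i\alpha_i^\infty$ is $\nu/2$-Pyartli. If $f_t$ is not linearizable, then $\alpha^\infty(t)\notin\SDC(\tau,\gamma)$. So there are $\lambda$ and $m\ne0$ with
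\[
|\lambda_i-\e(m\cdot\alpha_i^\infty(t))|<\gamma|m|^{-\tau}\quad\text{for all }i.
\]
Allow constants to depend on $q$ and $\nu$, but not on $\gamma$. Then $\e(m\cdot\xi(t))$ is within $C\gamma|m|^{-\tau}$ of $\prod\lambda_i^{q_i}$. Hence $m\cdot\xi(t)$ lies, modulo $1$, within $C\gamma|m|^{-\tau}$ of one of at most $d$ fixed numbers. By Lemma \ref{sublevel}, all such $t$ lie in a set of measure at most
\[
C\gamma^{1/p}\sum_{m\in\Z^p\setminus\{0\}}|m|^{-p-1}.
\]
This is less than $\eta$ when $\gamma$ is small. \qed

\section{Non-rigidity}\label{nonrigid}

\subsection{Proof of Theorem \ref{main}(3)}

If a map is $C^1$ conjugate to an affine diffeomorphism, the Jacobians of its iterates are bounded away from zero. We destroy this property for all $t$ at once.

For small $\eps>0$ let $\mathcal M(\zeta)=(\zeta+\eps)/(1+\eps\zeta)$. Define a small function $s$ on the circle by $\e(x+s(x))=\mathcal M(\e(x))$. Then $s\to0$ in $C^\infty$ as $\eps\to0$, and
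\[
s(0)=0,\qquad1+s'(x)=\frac{1-\eps^2}{|1+\eps\,\e(x)|^2}.
\]
We shall choose $m\in\Z^{d_2}$ and $b,y_t\in\R^{d_2}$ with $m\cdot b=1$ and $m\cdot\varphi(t)\in\Z$. We then replace $B+\psi(t)$ by
\[
g_t=(B+\psi(t))\circ S_t,\qquad S_t(\theta)=\theta+s\big(m\cdot(\theta-y_t)\big)\,b .
\]
This map commutes with $\id+\varphi(t)$, and its Jacobian has modulus $1+s'(m\cdot(\theta-y_t))$. Put $J=B^T-\id$. Commutation of the unperturbed maps gives $(B-\id)\varphi(t)\in\Z^{d_2}$, so the condition $m\cdot\varphi(t)\in\Z$ holds for every $m\in J\Z^{d_2}$.

\emph{Suppose that $B$ is not unipotent.} Let $m$ be a nonzero row of $R=(B-\id)^{d_2}$. Since $B-\id$ is invertible on $\R^{d_2}/\ker R$, there is $y_t$, linear in $\psi(t)$, such that $y_t+\ker R$ is invariant under $B+\psi(t)$. On this subspace $S_t$ is the identity. The Jacobian of $g_t^l$ there has modulus $\big(\frac{1-\eps}{1+\eps}\big)^l$, which tends to $0$.

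\emph{Suppose that $B$ is unipotent.} Choose $m$ with $Jm\ne0$ and $J^2m=0$. If $(B-\id)^2\ne0$, choose it in $J\Z^{d_2}$; otherwise $\varphi=0$. The vectors $m$ and $Jm$ are independent, so we may take $y_t=0$ and $Jm\cdot b=0$. In the variables $\zeta=\e(Jm\cdot\theta)$ and $Z=\e(m\cdot\theta)$, the map $g_t$ acts by
\[
(\zeta,Z)\mapsto(c\,\zeta,\ c'\zeta\,\mathcal M(Z)),\qquad|c|=|c'|=1 .
\]
Start at $(\zeta,1)$. For $l\ge1$ the second coordinate $Z_l$ of the $l$-th iterate is holomorphic in $\zeta$ on the closed unit disc, with $|Z_l|\le1$ and $Z_l(0)=0$. Thus $\log|1+\eps Z_l|$ is harmonic and has mean zero on $|\zeta|=1$. The mean over this circle of $\log|\det Dg_t^l|$ is therefore at most $l\log(1-\eps^2)$, which tends to $-\infty$. \qed

\subsection{Why part (3) needs a restriction}\label{example}

On $\T^2$ consider the commuting maps
\[
\rho_1(x,y)=(x,\,y+\alpha_1),\qquad\rho_2(x,y)=(x+\alpha_2,\,y+x+\alpha_3).
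\]
Their linear part falls under neither (1) nor (2). Single actions of this form are treated in \cite{DFS}, for volume preserving perturbations. We show that the family $\alpha(t)=(t,t,0)$ satisfies the conclusion of Theorem \ref{main}(2).

Redefine $\Delta_N(\alpha)$ as the minimum of $|1-\e(m\alpha_i)|$ over $i=1,2$ and $0<|m|\le N$. Then Lemma \ref{linear} holds with $\beta_1$ vertical and $\beta_2$ arbitrary, as we check on three invariant sets of frequencies $(m_1,m_2)$.
\begin{itemize}
\item If $m_2\ne0$, then $\delta_1$ is the scalar $1-\e(m_2\alpha_1)$. Take $h=\delta_1^{-1}v_1$, so that $v_2-\delta_2h=\delta_1^{-1}\phi_{21}$.
\item If $m_2=0\ne m_1$, then $\delta_2$ is the matrix $1-\e(m_1\alpha_2)L_2^{-1}$. Take $h=\delta_2^{-1}v_2$, so that $v_1-\delta_1h=\delta_2^{-1}\phi_{12}$.
\item On constants, the horizontal component of $v_1$ equals the vertical component of $\phi_{12}$. Take $h=0$ and $\beta_2=v_2$, and let $\beta_1$ be the vertical part of $v_1$.
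\end{itemize}
These corrections preserve the form of $\rho$. Apart from the case of translation vectors, which is not needed here, Sections \ref{step} and \ref{scheme} use the shape of $L$ only through Lemma \ref{linear}. So a small perturbation of the family yields functions $\alpha_1^\infty,\alpha_2^\infty$ that are $C^1$ close to $t$, and it is linearizable wherever both are $(\tau,\gamma)$-Diophantine. With $\tau=3$, Lemma \ref{sublevel} shows that this excludes a set of measure at most $C\gamma$.

\section{Appendix}

\subsection{Inequalities for the norms}\label{norms}

In this list the constants depend only on the dimensions and on $p,r$, and $N\ge1$.
\begin{itemize}
\item[(N1)] $\|uv\|\le C\|u\|\|v\|$. If the derivatives of $H$ in $(t,z)$ of orders $1,\dots,p$ are bounded by $K$, then $\|u\circ H\|\le C(1+K)^p\|u\|$.
\item[(N2)] $\|u\|_1^2\le C\|u\|\,\|u\|_2$.
\item[(N3)] If $\deg u\le N$, then $\|u\|_r\le CN^r\|u\|$.
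\item[(N4)] If all frequencies in $S$ have norm at most $N$, then $\|\Pi_Su\|\le CN^d\|u\|$. If $r>d$, then $\|u-\Pi_Nu\|\le CN^{d-r}\|u\|_r$.
\end{itemize}
The first item follows from the product and chain rules. For the supremum norm on $\T^d$, (N2) is Landau's inequality, (N3) is Bernstein's inequality, and (N4) follows by summing the trivial bounds on Fourier coefficients. Applying these at fixed $t$ to each derivative of $u$ of order at most $p$ gives the stated forms.

\subsection{Growth of frequencies}

The next lemma is the higher rank form of Katznelson's lemma \cite{Kz}; see \cite{KK,DK}.

\begin{lemm}\label{escape}
Under {\rm(HR)} there is $c>0$ such that $|(A^g)^Tn|\ge c\,e^{c|g|}|n|^{-d}$ for all $g\in\Z^2$ and $n\in\Z^{d_1}\setminus\{0\}$.
\end{lemm}

\begin{proof}
Fix a composition series $0=V_0\subset V_1\subset\dots$ of $\Q^{d_1}$ as a module over $\Q[A_1^T,A_2^T]$, and suppose that $n\in V_j\setminus V_{j-1}$. The simple module $V_j/V_{j-1}$ is a number field $K$, on which $(A^g)^T$ acts as multiplication by a unit $\lambda^g$. Scale the quotient map $\pi:V_j\to K$ so that it sends integer vectors to algebraic integers. Each embedding $\iota:K\to\C$ satisfies $|\iota\pi(y)|\le C|y|$ on $V_j$. The product of the numbers $\iota\pi(n)$ is a nonzero integer, so each has modulus at least $|n|^{-d}/C$. Therefore
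\[
|(A^g)^Tn|\ge C^{-1}|n|^{-d}\max_\iota|\iota\lambda^g| .
\]
Consider the homomorphism $\Lambda(g)=(\log|\iota\lambda^g|)_\iota$. By (HR) the units $\lambda^g$ are distinct, and only finitely many integers of $K$ have all their conjugates below a given bound. So $\Lambda$ is unbounded on every infinite subset of $\Z^2$. Its linear extension to $\R^2$ is then injective, because infinitely many lattice points lie within distance $1$ of any line. The coordinates of $\Lambda(g)$ add up to zero, so the largest is at least $c|g|$.
\end{proof}

\subsection{The measure of resonances}

Estimates of the following kind go back to Pyartli \cite{Py}.

\begin{lemm}\label{sublevel}
Let $\xi$ be $\nu$-Pyartli with $\|\xi\|\le M$. For $m\in\Z^p\setminus\{0\}$, $x\in\R$ and $\eps>0$, the set of $t$ with $\operatorname{dist}(m\cdot\xi(t),x+\Z)\le\eps$ has measure at most $C|m|\eps^{1/p}$, where $C=C(p,\nu,M)$.
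\end{lemm}

\begin{proof}
We may assume that $\eps\le1$. Put $y=m\cdot\xi/|m|$. At most $C|m|$ points of $x+\Z$ are relevant, so it suffices to bound the measure of each set $\{|y-x'|\le\eps\}$ by $C\eps^{1/p}$. In the Lipschitz case this is clear.

In the $C^p$ case the hypothesis gives $\max_{1\le j\le p}|y^{(j)}(t)|\ge2c$ for all $t$, where $c=c(p,\nu,M)>0$. Cut $[0,1]$ into at most $C$ closed intervals on which $y',\dots,y^{(p-1)}$ vary by at most $c$. On each of them there is a single $j\le p$ with $|y^{(j)}|\ge c$ throughout. If our set meets this interval in measure $\mu>0$, it contains $j+1$ points of the interval at mutual distances at least $\mu/j$. The divided difference of $y-x'$ at these points has modulus at most $C\eps\mu^{-j}$, and it equals $y^{(j)}(t)/j!$ for some $t$ in the interval. Hence $\mu\le C\eps^{1/j}\le C\eps^{1/p}$.
\end{proof}

\end{document}
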